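# SURVIVAL AND REUNION OF VICIOUS WALKERS: A CONVERGENT ε-EXPANSION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The anomalous reunion exponent $\eta_p$ of $p$ vicious walkers in $d=2-\epsilon$ dimensions has been known for general $p$ only to $O(\epsilon^2)$. We prove that its $\epsilon$-expansion converges for every $p$. The radius of convergence is at least $c/p$, with $c$ an absolute constant. For positive $\epsilon$ in this disc and any strength of repulsion, the fully summed partition functions obey power laws governed by the sum of the series. The survival exponent is exactly $\eta_p/2$. We also obtain the $O(\epsilon^3)$ term in closed form for all $p$.

---

Does the $\epsilon$-expansion actually determine the exponents of vicious walkers? Let $p$ walkers leave a common point and be penalized whenever two of them meet. The probabilities that they survive to time $N$, and that they are then together again, decay as powers of $N$. Below two dimensions these powers can be expanded in $\epsilon=2-d$. Expansions of this kind usually diverge. We show that this one converges.

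The exponents enter the theory of wetting and of commensurate–incommensurate transitions, and they are known exactly for $d=1$ [1]. Mukherji and Bhattacharjee [2] computed the anomalous reunion exponent $\eta_p$ to $O(\epsilon^2)$. They found to that order that the survival exponent is $\eta_p/2$, and noted the absence of a general proof. Cardy and Katori [3] extended the second order calculation to unequal diffusion constants and families of walkers, and Goncharenko and Gopinathan [4] extended it to Lévy flights. We know of no higher order result for general $p$.

In field theory the scaling relation is expected, because each tied end is an insertion of the same composite operator [3,5]. For three particles, few-body physics provides an exact equation for the exponent in any dimension [6]. Nishida and Son [5] observed that the corresponding series for three fermions converge. Convergent $\epsilon$-expansions have also been constructed for long-range fermionic field theories [7]. Neither the three-body reduction nor fermionic cancellations are available for the general problem treated here.

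We use the directed polymer Hamiltonian of Ref. [2],

$$H_p=\frac12\sum_i\int_0^N\dot{\mathbf r}_i^2\,dt+v_0\sum_{i>j}\int_0^N\delta^{(d)}(\mathbf r_i-\mathbf r_j)\,dt,\qquad v_0>0. \tag{1}$$

All chains start at the origin. Their other ends are free in $Z_{S,p}$, tied at the origin in $Z_{R,p}$, and tied anywhere in $\mathcal Z_{R,p}$. Separating the centre of mass gives $\mathcal Z_{R,p}=(2\pi N/p)^{d/2}Z_{R,p}$. For noninteger $d$ these functions are defined, as in Ref. [2], by their series in $v_0$.

To write the series, put $\delta=\epsilon/2$ and $\alpha=d/2=1-\delta$. For survival let $h=t$ and $s=\ln t$. For reunion let $h=t(N-t)/N$ and $s=\ln[t/(N-t)]$. In both cases a coordinate of a free chain, divided by $\sqrt h$, is a stationary Ornstein–Uhlenbeck process with covariance $e^{-|s-s'|/2}$. Represent the pair $ij$ by the vector $e=(\mathbf 1_i-\mathbf 1_j)/\sqrt2\in\mathbb R^p$. Then $Z_{S,p}$ and $(2\pi N)^{pd/2}Z_{R,p}$ both have the form

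$$Z=\sum_{n\ge0}(-1)^n\sum_{e_1,\dots,e_n}\int_{s_1<\dots<s_n}(\det\mathsf C)^{-\alpha}\prod_a g(s_a)\,ds_a, \tag{2}$$

$$\mathsf C_{ab}=(e_a\cdot e_b)\,e^{-|s_a-s_b|/2},\qquad g=vh^{\delta},\qquad v=v_0(4\pi)^{-\alpha}. \tag{3}$$

Our main result is the following.

**Theorem.** *There are absolute constants $c,C>0$ with the following property. For each $p\ge2$ there is a function $\eta_p(\epsilon)$, holomorphic in $|\epsilon|<c/p$, whose $n$th Taylor coefficient is at most $p(Cp)^n$ in modulus. For $0<\epsilon<c/p$ and every $v_0>0$, as $N\to\infty$,*

$$N^{\eta_p/2}Z_{S,p}\to K_S,\qquad N^{pd/2+\eta_p}Z_{R,p}\to K_R, \tag{4}$$

*with $0<K_S,K_R<\infty$. The expansion of $\eta_p$ through third order is Eq. (26).*

We first sum two-chain ladders exactly, as is done for the moments of two-dimensional polymers [8]. The $p$ chain series then becomes a dilute gas of connected graphs, to which a cluster expansion [9] applies. The main work is to bound the short-time singularities of these graphs uniformly in complex $\epsilon$ and in $p$. The cases of three and four chains then supply the third order. Below, $C$ denotes absolute constants, $\alpha'=\operatorname{Re}\alpha$, and $|\delta|$ is smaller than an absolute constant.

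***Two chain case:*** For $p=2$ the determinant is $\prod_{a>1}(1-e^{-(s_a-s_{a-1})})$. Put $X=v\Gamma(\delta)N^\delta$. The $n$th term of (2) is then $(-X)^n/\Gamma(1+n\delta)$ for survival and $(-X)^n\Gamma(\delta)/\Gamma((n+1)\delta)$ for reunion. Thus $Z_{S,2}$ is the Mittag-Leffler function $E_\delta(-X)$, which decays as $N^{-\delta}$. For general $p$ the same product is a lower bound on $\det\mathsf C$, by successive conditioning. Hence (2) converges absolutely for $0<\delta<1$.

We need a damped ladder. Give each rung of duration $s$ an extra factor $e^{-s}$. If the ladder runs from $\sigma$ to $\tau$, put $y=1-e^{\sigma-\tau}$, and attach a further factor $(1-y)^\alpha$ that will arise below. Let $t,h,g$ refer to the time $\tau$. Set $\beta=0$ for survival and $\beta=t/N$ for reunion, and define

$$\hat y=\frac{y}{1-\beta y},\qquad \phi(y)=(1-y)(1-\beta y)^\alpha .$$

In the original time, a ladder with gaps $\Delta_1,\dots,\Delta_j$ has $\sum\Delta_i=h\hat y$. Its weight is $(-v)^{j+1}h^{-\alpha}\phi(y)\,dt\prod\Delta_i^{-\alpha}d\Delta_i$. Suppose the rest of a diagram depends on $\sigma$ through $F(y)$. Convolving the gaps and summing over $j$ gives $\Lambda F\,d\tau$, where

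$$\Lambda F=-gF(0)+\int_0^1\nu F\,dy,\qquad \nu(y)=-\phi(y)\frac{d}{dy}\kappa(\hat y), \tag{5}$$

and $\kappa(x)=gE_\delta(-g\Gamma(\delta)x^\delta)$. For any $y_0\in(0,1)$ this can be written

$$\Lambda F=-\bar g(y_0)F(0)+\int_0^{y_0}\nu\,[F-F(0)]\,dy+\int_{y_0}^1\nu F\,dy, \tag{6}$$

with the running coupling

$$\bar g(y_0)=g-\int_0^{y_0}\nu\,dy=\phi(y_0)\kappa(\hat y_0)-\int_0^{y_0}\kappa(\hat y)\phi'(y)\,dy .$$

Put $g_*=\sin(\pi\delta)/\pi$. The spectral representation of $E_\delta$ [10] reads

$$\kappa(x)=\frac{g_*}{\Gamma(\delta)}\int_0^\infty\frac{e^{-rx}\,r^{\delta-1}\,dr}{1+2u\cos\pi\delta+u^2},\qquad u=\frac{r^\delta}{g\Gamma(\delta)} . \tag{7}$$

As $g\to\infty$ we have $\kappa\to\kappa_*=g_*x^{-\delta}$. The functional (6) then tends to a fixed point functional $\Lambda_*$ with

$$\nu_*=\delta g_*\,y^{-1-\delta}(1-y),\qquad \bar g_*=g_*\Big[(1-y)y^{-\delta}+\frac{y^{1-\delta}}{1-\delta}\Big]. \tag{8}$$

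The parameter $\beta$ cancels in $\nu_*$ by direct substitution. It cancels in $\bar g_*$ because $\bar g_*'=-\nu_*$ and $\bar g_*-g_*y^{-\delta}\to0$ as $y\to0$. Survival and reunion therefore have the same fixed point. Equations (6) and (8) define $\Lambda_*$ for complex $\delta$ as well.

Let $\|\Lambda\|_q$ be the least $B$ such that $|\bar g(y)|\le By^{-q}$ for $y\le1/8$ and $|\nu(y)|\le By^{-1-q}(1-y)^{3/4}$ for $y<1$. Then

$$\|\Lambda_*\|_{\operatorname{Re}\delta}\le C|\delta|,\qquad \|\Lambda\|_\delta\le C\min(\delta,g),\qquad \|\Lambda-\Lambda_*\|_{2\delta}\le C\delta^2/g . \tag{9}$$

The first bound follows from (8) and holds for complex $\delta$. The other two are for $\delta>0$. To obtain them, note that the reciprocal of the denominator in (7) lies between $\max(0,1-2u)$ and $1$. Hence $\kappa$ and $-x\kappa'$ lie between $0$ and their fixed point values. They fall short of those values by at most $C\delta^2x^{-2\delta}/g$. Both are also at most $\kappa(0)=g$. Substitution in (5) and (6) gives (9).

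***$p$ chains:*** Call two contacts of the same pair a rung if neither chain has another contact between them. On each rung of duration $s$ insert $1=e^{-s}+(1-e^{-s})$. The rungs carrying $e^{-s}$ join the contacts into damped ladders. We regard each ladder as one *vertex* $a$, with pair $e_a$, end time $\tau_a$ and parameter $y_a$.

Consecutive vertices on a chain are joined by a *line* $l$. Its length $\ell_l$ is the difference of their end times, and $x_l=e^{-\ell_l}$. Each vertex has two incoming and two outgoing *slots* for lines. An empty slot has $x=0$. A vertex is *repeated* if its incoming slots are filled by two lines from the same vertex.

A determinant to the power $-1/2$ is, up to powers of $2\pi$, a Gaussian density at zero, so it can be computed with one-dimensional chains. Inside a ladder the increments of the relative coordinate are independent of everything else, and they give the rung factors already summed. At the end of a ladder we may replace both positions by their mean $X_a$. This is a triangular change of the constrained variables with unit Jacobian.

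Let $Y_a$ be the normalized relative coordinate at the start of ladder $a$, multiplied by $\sqrt{1-y_a}$. This rescaling produces the factor $(1-y_a)^\alpha$ included in $\Lambda$. Let the incoming slots of $a$ have parameters $x_1\ge x_2$ and come from $b_1,b_2$. Then

$$\begin{aligned}Y_a&=(\sqrt{x_1}X_{b_1}-\sqrt{x_2}X_{b_2}-\zeta_a)/\sqrt2+\zeta_a',\\ X_a&=(\sqrt{x_1}X_{b_1}+\sqrt{x_2}X_{b_2}+\zeta_a)/2+\zeta_a''.\end{aligned} \tag{10}$$

The variables $\zeta_a,\zeta_a',\zeta_a''$ are independent centred Gaussians, with variances $x_1-x_2$, $1-x_1-y_a$ and $(1-x_1)/2$. The amplitude of the graph is $\mathcal A=(\bigotimes_a\Lambda_a)F$, where

$$F(y)=(\det\operatorname{Cov}Y)^{-\alpha}\prod_{a\ \rm repeated}\Big(1-\frac{x_1(a)}{1-y_a}\Big) \tag{11}$$

if $y_a<1-x_1(a)$ for all $a$, and $F=0$ otherwise.

Call a line *long* if $\ell_l>1$. Equations (10) and (11) still make sense when some long lines are deleted, and $\mathcal A$ factorizes over connected components. For a connected graph $\gamma$ define

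$$w(\gamma)=\sum_{J\subset\{\text{long lines of }\gamma\}}(-1)^{|J|}\mathcal A(\gamma\setminus J). \tag{12}$$

By inclusion–exclusion, a full amplitude is a sum over sets of retained long lines. Each term is the product of $w$ over the resulting components. Thus $Z$ is the partition function of a hard-core gas of connected graphs with activities $w$. Two graphs are compatible if, on every chain, the times occupied by their vertices and lines are more than one unit apart. Within a graph, consecutive vertices on a chain at distance at most one are always joined.

We write $n$ for the number of vertices and $|\gamma|$ for the total length of the lines. The symbol $d\gamma$ stands for integration over ordered times and summation over pairs and lines.

***Weight of a graph:*** Put $L=\min(1,\ell_l)$ on a slot filled by $l$, and $L=1$ on an empty slot. We use the following notation:

- $m_a\le A_a$ are the two incoming values of $L$ at $a$.
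- $\tilde m_a$ is the smallest $m$ among $a$ and its immediate predecessors.
- $R_a=m_a=A_a$ if $a$ is repeated, and $R_a=1$ otherwise.

With $\theta=1/100$, define

$$\Xi=\prod_a\ \prod_{\text{slots of }a}\max(1,L/m_a),\qquad M(\gamma)=\Xi^{\theta}\prod_a\frac{R_a}{A_a}. \tag{13}$$

We shall show that

$$|w(\gamma)|\le C^nM(\gamma)\,e^{-|\gamma|/4}\prod_a\|\Lambda_a\|_{\operatorname{Re}\delta}, \tag{14}$$

and that for $\delta>0$ one of the norms may be replaced by $\|\cdot\|_{2\delta}$.

Use (6) at each vertex with $y_0=m_a/8$. This gives $3^n$ terms. In each of them we say that a vertex has type 0, 1 or 2, according to which term of (6) is taken. At fixed $y$ the integrand is a mixed difference $\mathcal DF$, taken in the type 1 variables and in the presence of the long lines.

We first bound $F$ itself for each graph $\gamma\setminus J$. Let the $y_a$ be real, possibly negative, and put $V_a=1-(x_1+x_2)/2-y_a$. Order the vertices by the time of their later predecessor $b_1$, placing those without predecessors first. The noises $\zeta_a,\zeta_a'$ occur in no $Y$ preceding $Y_a$. The conditional variance of $Y_a$ is therefore at least $V_a$.

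At most two vertices share a given $b_1$. If $a$ is the first of them and is not repeated, the noise $\zeta''_{b_1}$ is also new. The conditional variance is then at least

$$V_a'=V_a+x_1(a)\,[1-x_1(b_1)]/4 .$$

Set $V'_a=V_a$ for repeated vertices and for those without predecessors. Breaking all ties first one way and then the other, and taking the geometric mean, gives

$$\det\operatorname{Cov}Y\ge\prod_a(V_aV'_a)^{1/2}.$$

If $a$ is not repeated, then $V_a'\ge\max\{V_a,\tilde m_a(1-y_a)/8\}$. If $a$ is repeated and $y_a\ge0$, its factor in (11) is $V_a/(1-y_a)\le m_a$.

To pass to complex variables, let $\mathsf Q$ be a complex symmetric matrix of order $j$ with $\operatorname{Re}\mathsf Q>0$. Then $\det\mathsf Q=\det(\operatorname{Re}\mathsf Q)\prod_i(1+\mathrm i\lambda_i)$ with real $\lambda_i$. Hence

$$|(\det\mathsf Q)^{-\alpha}|\le C^j(\det\operatorname{Re}\mathsf Q)^{-\alpha'}. \tag{15}$$

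Put $\vartheta=\theta/3$, and let $y_a$ range over the complex disc $|y_a|\le m_a/4$ at vertices of types 0 and 1. There $\operatorname{Re}V_a\ge A_a/4$. The preceding bounds give

$$|F_{\gamma\setminus J}|\le C^n\prod_aR_a\prod_{\text{types }0,1}A_a^{-\alpha'}\prod_{\text{type }2}\frac{V_a^{\vartheta-\alpha'}\,\mathbf 1(y_a<1-x_1)}{[\tilde m_a(1-y_a)]^{\vartheta}} . \tag{16}$$

Let $\mathcal E$ be the sum of the right sides over the at most $4^n$ sets $J$. The Schwarz lemma in each type 1 variable gives a first bound on the difference,

$$|\mathcal DF|\le C^n\mathcal E\prod_{\text{type }1}(y_a/m_a).$$

A second bound exhibits the decay of long lines. Keep $y$ real and nonnegative. For a line $l$ entering $a$, let $\rho_l=[x_l/(1-y_a)]^{1/2}$, its correlation coefficient up to the start of the ladder. Up to factors depending only on $y$, $(\det\operatorname{Cov}Y)^{-1/2}$ is a Gaussian integral over the positions at the ends of the ladders. Write the Ornstein–Uhlenbeck kernels in symmetric form. A line from $u$ to $u'$ then contributes $(1-\rho^2)^{-1/2}e^{-q_\rho}$, with

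$$q_\rho=\frac18\Big[\frac{1-\rho}{1+\rho}(u+u')^2+\frac{1+\rho}{1-\rho}(u-u')^2\Big].$$

Ladders and empty slots contribute nonnegative quadratic forms independent of $\rho$. Setting $\rho=0$ deletes the line, and the factor of a repeated vertex is $1-\rho_1\rho_2$.

For complex $|\rho|\le1/2$ we have $\operatorname{Re}q_\rho\ge q_0/3$. So $F$ is holomorphic in any set of these variables, and by (15) it is at most $C^n$ times its modulus with those lines deleted. Apply the Schwarz lemma to the long lines with $\rho_l<1/4$, and the triangle inequality to all other differences. This yields $|\mathcal DF|\le C^n\mathcal E\prod_{\rm long}\rho_l$. The geometric mean of the two bounds is

$$|\mathcal DF|\le C^n\mathcal E\,e^{-|\gamma|/4}\prod_{\text{type }1}(y_a/m_a)^{1/2}\prod_a(1-y_a)^{-1/2}. \tag{17}$$

In each term of $\mathcal E$ the $y$ integrals now factorize. For $|q|,|\delta|\le\vartheta/2$ we have

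$$\int_0^{m_a/8}y^{-1-q}(y/m_a)^{1/2}dy\le Cm_a^{-q},\qquad \int_0^{1-x_1}V_a^{\vartheta-\alpha'}dy_a\le Cm_aA_a^{\vartheta-\alpha'} .$$

At a type 2 vertex the remaining power of $1-y_a$ is $1/4-\vartheta>0$. Thus a vertex of any type contributes at most

$$C\|\Lambda_a\|_q\,R_a\,m_a^{-q}A_a^{-\alpha'}(A_a/\tilde m_a)^{\vartheta}.$$

For $q=\operatorname{Re}\delta$ we have $m_a^{-q}A_a^{-\alpha'}\le A_a^{-1}(A_a/\tilde m_a)^\vartheta$. For a line from $b$ to $a$ we have $A_a/m_b\le(A_a/m_a)\max(1,L/m_b)$, so $\prod_aA_a/\tilde m_a\le\Xi$. This proves (14) with a factor $\Xi^{\vartheta}$ to spare.

Finally, follow outgoing lines from $a$ until an empty slot is reached. The corresponding factors of $\Xi$ telescope and show that $1/m_a\le\Xi$. The spare factor therefore pays for one vertex with $q=2\delta$.

***Sum over graphs:*** We next show that if $\lambda p$ is below an absolute constant, then for every chain $i$ and unit interval $I$,

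$$\int_{\gamma\text{ has a vertex on }i\text{ in }I}\lambda^nM(\gamma)\,e^{-|\gamma|/8}\,d\gamma\le C\lambda p . \tag{18}$$

The first step replaces lengths by dyadic distances. Divide the time axis into unit *cells* with a uniformly random shift, and subdivide the cells dyadically. Let $L^\sharp$ be the length of the smallest dyadic interval containing a given line. Put $L^\sharp=1$ if no cell contains the line, and also on empty slots.

Then $L^\sharp\ge L$ and $\Pr(L^\sharp>rL)\le2/r$, so $\langle\ln(L^\sharp/L)\rangle\le C$. The function $\ln M$ is Lipschitz in each $\ln L$ with an absolute constant. If $M^\sharp$ denotes $M$ evaluated with $L^\sharp$, Jensen's inequality gives $M\le C^n\langle M^\sharp\rangle$. It is enough to prove (18) for $M^\sharp$ with a fixed grid.

Erasing a line with $L^\sharp=1$ does not change $M^\sharp$. Hence $M^\sharp$ factorizes over *pieces*, the connected components of $\gamma$ within single cells. A piece involving $k$ chains has $k$ empty incoming and $k$ empty outgoing slots. Give it the weight $\lambda^nM^\sharp$.

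In one cell, the single-vertex pieces containing a given chain have total weight $u=\lambda(p-1)$. Let $P_j$ be the total weight of the larger pieces containing that chain in which no two vertices share a dyadic interval of length $2^{-j}$. Clearly $P_0=0$.

Erase the lines that join the two halves of the cell. A piece then falls into pieces lying in the halves. Compare one of these with its copy stretched by a factor 2.

- Its time measure is smaller by $2^{-n}$.
- The factor $R_a/A_a$ is doubled, except at vertices that are repeated or have an empty incoming slot.
- There are at least $k/2$ such exceptional vertices. If $n\ge2$, the two earliest vertices are among them.
- The product $\Xi$ gains at most a factor 2 per empty slot. For a single vertex $\Xi=1$.

The ratio of the two weights is thus exactly $1/2$ for a single vertex. For a larger piece it is at most

$$2^{\,2k\theta-\max(2,k/2)} . \tag{19}$$

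Each chain belongs to at most one piece in each half. Explore a connected family of half-cell pieces, starting from the given chain. That chain leads to at most two pieces. Every further chain of a discovered piece leads to at most one new piece. We obtain an upper bound by summing over all such trees without further constraints.

Take $W=1.05$. The product of (19) and $W^{k-1}$ is largest at $k=4$, where it is below $1/3$. Suppose $u\le0.03$ and $P_j\le W^2-1$. Then

$$1+uW/2+P_j/3\le W .$$

By induction on their depth, the trees attached to one chain in one half have total weight at most $W$, the empty tree included. Therefore $u+P_{j+1}\le W^2-1$. By induction on $j$ and monotone convergence, all pieces in a cell containing a given chain have total weight at most $W^2-1$ when $u=0.03$. Since $n\ge1$, this total is at most $4u$ for smaller $u$.

It remains to join the pieces. A line between cells $j$ apart has $e^{-\ell/8}\le e^{-(j-1)/8}$, and the sum over $j\ge1$ is below 9. Choose a spanning tree of pieces. The other lines can be chosen in at most $4^n$ ways, a factor we absorb in $\lambda$.

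Now give each empty slot of a piece a factor 2. This costs at most $16^n$, so the total weight above becomes at most $64u$. If $1+9\cdot64u\le2$, induction on depth shows that the trees attached to any slot weigh at most 2. Summing over the root piece proves (18).

***The exponents:*** We use the Kotecký–Preiss criterion in the form of Theorem 1 of Ueltschi [9]. Consider a hard-core gas with complex activity measure $\mu$, and a function $\|\gamma\|\ge0$. Suppose that $\int e^{\|\gamma\|}d|\mu|<\infty$, and that for every $\gamma$

$$\int_{\gamma'\text{ incompatible with }\gamma}e^{\|\gamma'\|}\,d|\mu|(\gamma')\le\|\gamma\| .$$

Then $Z=\exp\sum_{j\ge1}\int\varphi(\gamma_1,\dots,\gamma_j)\,d\mu^j$. Here $\varphi$ is the Mayer coefficient, including its factor $1/j!$, and it vanishes unless the graphs form a cluster connected by incompatibilities. Moreover,

$$\sum_{j\ge1}j\int|\varphi|\,d|\mu|(\gamma_2)\cdots d|\mu|(\gamma_j)\le e^{\|\gamma_1\|}.$$

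Take $\|\gamma\|=n+|\gamma|/32$. By (9) and (14), our activities are dominated by $d\bar\mu=(C|\delta|)^nMe^{-|\gamma|/4}d\gamma$. The region excluded by $\gamma$ is covered by at most $C\|\gamma\|$ unit intervals on individual chains. A graph $\gamma'$ meeting such an interval has a vertex on that chain within distance $|\gamma'|$ of it.

The measure $e^{2\|\gamma'\|}d\bar\mu$ decays as $e^{-3|\gamma'|/16}$. We use $e^{-|\gamma'|/16}$ to sum over this distance and the rest in (18). It follows that the criterion holds even for $e^{\|\gamma\|}d\bar\mu$, once $p|\delta|$ is below an absolute constant. Applying it in increasing time windows gives

$$\sum_j\int_{\text{some vertex in }I}|\varphi|\;e^{\sum_i\|\gamma_i\|}\,d\bar\mu^{\,j}\le Cp^2|\delta| \tag{20}$$

for every interval with $|I|\le1$.

Put $\Lambda_*$ at every vertex. Define $-\psi_p(\delta)$ as the sum of the clusters whose last vertex lies in a given unit interval, and put $\eta_p=2\psi_p$. Every term is holomorphic in $\delta$. By (20) the sum is holomorphic in a disc $|\epsilon|<c/p$, where $|\psi_p|\le Cp^2|\delta|$. Cauchy's inequality gives the bound on Taylor coefficients stated in the theorem.

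Now let $\delta>0$ and let $v_0$ be finite. The finiteness hypothesis holds on the whole time axis, because $\|\Lambda\|_\delta\le Cg$ and $g$ decays exponentially at the unbounded ends of its range. Let $f(I)$ be the part of $\ln Z$ due to clusters whose last vertex lies in $I$.

We have $|d\ln g/ds|\le\delta$, and a cluster spans a time at most $32\sum\|\gamma_i\|$. The exponential in (20) therefore absorbs both the number of vertices and the variation of $g$ over a cluster. Replace $\Lambda$ by $\Lambda_*$ one vertex at a time and use the last bound in (9). Alternatively, use $\|\Lambda\|_\delta\le Cg$ at the last vertex. The two estimates give

$$f(I)=-\psi_p|I|+O(1/g),\qquad f(I)=O(g). \tag{21}$$

Here $g$ is evaluated anywhere in $I$, and the constants do not depend on $N$.

For survival, $g=ve^{\delta s}$ with $s<\ln N$, and $f(I)$ does not depend on $N$. Summing (21) gives

$$\ln Z_{S,p}=-\psi_p\ln N+\text{const}+O(N^{-\delta}).$$

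For reunion, $g=vN^\delta[2\cosh(s/2)]^{-2\delta}$, which is large for $|s|<\ln N$. Subtract the density $-\psi_p$ on this interval. By (21), what remains decays exponentially with the distance from $s=\pm\ln N$, uniformly in $N$. At a fixed distance from either point, $g$ and $\beta$ have limits as $N\to\infty$. Dominated convergence then shows that $\ln Z+2\psi_p\ln N$ has a finite real limit.

This proves (4), and with it the scaling relation

$$\psi_{S,p}=\eta_p/2 \tag{22}$$

for the survival exponent.

The weight of a cluster does not depend on the chains that take no part in it. A cluster involving $k$ chains has at least $k-1$ vertices. Hence

$$\psi_p=\sum_{k=2}^p\binom pk\psi^{(k)},\qquad \psi^{(k)}=O(\delta^{k-1}), \tag{23}$$

and the two chain solution gives $\psi^{(2)}=\delta$. The third order thus requires only $\psi_3$ and the leading term of $\psi^{(4)}$.

***Three chain case:*** We show that $\psi_3$ obeys the zero-range three-body equation known from Ref. [6]. By analyticity it suffices to take small real $\delta<0$. Then $\bar g_*(0)=0$ and $\nu_*>0$, so every fixed point amplitude is positive.

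Let $Z_*(\mathcal T)$ be the sum of these amplitudes with all $\tau_a\in[0,\mathcal T]$. By (20), $\ln Z_*=-\psi_3\mathcal T+O(1)$. The Laplace transform of $Z_*$ therefore converges exactly for $z>-\psi_3$. Since $\psi_3=3\delta+O(\delta^2)$, we consider $2|\delta|\le z\le4|\delta|$.

With three chains, ladders cannot overlap in time. Write $B$ for the Euler beta function. A damped ladder has transform

$$\int_0^1\nu_*(y)\,(1-y)^{z-\alpha}dy=-1/B(z+1,\delta).$$

The gap before a repeated vertex has transform $B(z,1+\delta)$. Summing the geometric series, a complete ladder has transform $-1/B(z,\delta)>0$.

After a ladder, the state is the conditional variance $\xi\in(0,1]$ of the other normalized Jacobi coordinate. A ladder of duration $s$ multiplies $1-\xi$ by $e^{-s}$. It thus acts as a positive operator $T$ that multiplies $(1-\xi)^j$ by $-1/B(z+j,\delta)$. The binomial series gives

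$$T\xi^{-z}=-\xi^{-z-\delta}/B(z,\delta),\qquad T\xi^{-1/2}\le C|\delta|\,\xi^{-1/2-\delta}.$$

After a gap $s$, with $x=e^{-s}$, either of the other two pairs has relative variance $Q=1-x+3x\xi/4$. Its contact leaves the state $\xi'=(1-x)(1-x+x\xi)/Q$. The gap operator is therefore $(Gf)(\xi)=\int_0^1x^{z-1}Q^{-\alpha}f(\xi')\,dx$. With $x=1/(1+t)$,

$$G\xi^b=\int_0^\infty(1+t)^{-z-\delta-b}\,t^b(t+\xi)^b(t+3\xi/4)^{-\alpha-b}\,dt .$$

For $b=-z-\delta$ this is proportional to $\xi^{-z}$, and at $\xi=1$ it is Euler's hypergeometric integral. Thus $\xi^{-z}$ is an eigenfunction of $\mathcal K=2GT$, with eigenvalue

$$\omega(z)=-\frac{2\sin\pi\delta}{\sin\pi(z+\delta)}\;{}_2F_1(z,1-2\delta-z;1-\delta;\tfrac14).$$

Apart from the term $1/z$, the transform of $Z_*$ is a finite positive multiple of $\sum_n(\mathcal K^n1)(1)$. Since $1\le\xi^{-z}$, this sum is finite if $\omega<1$.

For the converse, take $b=-1/2-\delta$. The part $t<1$ of $G\xi^b$ is at most $C\xi^{-1/2}$, by scaling. The part $t>1$ is at most $C/z$. Hence $\mathcal K\xi^{-1/2}\le\frac12\xi^{-1/2}+C$ for small $|\delta|$. If $\sum(\mathcal K^n1)(1)$ is finite, so is $\sum(\mathcal K^n\xi^{-1/2})(1)$. Since $\xi^{-z}\le\xi^{-1/2}$, this forces $\omega<1$.

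By continuity $\omega(-\psi_3)=1$, that is,

$$\sin\pi(\psi_3-\delta)=2\sin(\pi\delta)\;{}_2F_1(-\psi_3,1-2\delta+\psi_3;1-\delta;\tfrac14). \tag{24}$$

Put $\mathcal L=\ln(4/3)$. With $H_j$ the harmonic numbers, $\sum_jH_j4^{-j}/j=\mathrm{Li}_2(\frac14)+\mathcal L^2/2$. The hypergeometric series is then

$${}_2F_1=1-\psi_3\mathcal L-\psi_3(\psi_3-\delta)\,\mathrm{Li}_2(\tfrac14)+\tfrac12\psi_3\delta\mathcal L^2+O(\delta^3).$$

Equation (24) becomes $\psi_3=\delta+2\delta\,{}_2F_1+\pi^2\delta^3+O(\delta^4)$. Iterating gives

$$\psi^{(3)}=-6\mathcal L\,\delta^2+\big[\pi^2+15\mathcal L^2-12\,\mathrm{Li}_2(\tfrac14)\big]\delta^3+O(\delta^4). \tag{25}$$

***Four chains:*** At order $\delta^3$, a cluster on four chains has three vertices, whose pairs form a tree. By (8), $\Lambda_*F/\delta\to-F(0)$ as $\delta\to0$. The bound (20) allows this limit under the integrals. Each amplitude, divided by $(-\delta)^n$, therefore tends to $U=1/\det\mathsf C$.

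Comparing the multilinear terms of $Z$ and $\ln Z$ shows that the clusters with given vertices sum to the truncated amplitude. Put $x=e^{-(\tau_2-\tau_1)}$ and $x'=e^{-(\tau_3-\tau_2)}$. Then

$$\psi^{(4)}=\delta^3\sum\int_0^1\!\!\int_0^1\frac{dx\,dx'}{xx'}\,(U_{123}-U_{12}-U_{23}-U_{13}+2)+O(\delta^4).$$

The sum runs over the 16 labelled trees and the 6 time orderings of their edges. A two-vertex factor is $U_{ab}=(1-e^{-|\tau_a-\tau_b|}/4)^{-1}$ for adjacent edges and $1$ for disjoint edges. All the integrals reduce to

$$S=\sum_{j,k\ge1}\binom{j+k}{j}\frac{4^{-j-k}}{jk}=\int_0^{1/4}\frac{du}{u}\Big[\ln\frac34-\frac{1}{1-u}\ln\frac{3-4u}{4-4u}\Big].$$

Splitting $1/[u(1-u)]$ into partial fractions gives $S=2\,\mathrm{Li}_2(\frac13)-2\,\mathrm{Li}_2(\frac14)$. There are three classes of ordered trees.

| Ordered tree | Number | $1/U_{123}$ | Integral |
|---|---|---|---|
| Star | 24 | $1-(x+x')/4$ | $S-\mathrm{Li}_2(\frac14)$ |
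| Path, middle edge second | 24 | $1-(x+x')/4$ | $S$ |
| Path, middle edge first (or last, with $x\leftrightarrow x'$) | 48 | $1-x(1+x')/4$ | $S/2$ |

In the last row the series has denominators $k(j+k)$, and symmetrizing in $j,k$ gives $S/2$. Thus $\psi^{(4)}=[72S-24\,\mathrm{Li}_2(\frac14)]\delta^3+O(\delta^4)$. Combining this with (23) and (25), we obtain

$$\boxed{\begin{aligned}\eta_p={}&\binom p2\epsilon-3\binom p3\ln\tfrac43\;\epsilon^2\\&+\binom p3\Big[\frac{\pi^2}{4}+\frac{15}{4}\ln^2\tfrac43-3\,\mathrm{Li}_2(\tfrac14)\Big]\epsilon^3\\&+\binom p4\Big[36\,\mathrm{Li}_2(\tfrac13)-42\,\mathrm{Li}_2(\tfrac14)\Big]\epsilon^3+O(p^5\epsilon^4).\end{aligned}} \tag{26}$$

The error is uniform in $p$ for $|\epsilon|\le c/(2p)$. The first two terms are those of Refs. [2,3]. The two brackets are approximately $1.975$ and $1.942$.

Two further consequences follow. By (23), the coefficient of $\epsilon^n$ is a polynomial in $p$ of degree at most $n+1$. Together with the bound $p(Cp)^n$, this shows that $\eta_p(\lambda/p)/p$ has a holomorphic limit near $\lambda=0$ as $p\to\infty$. This is the counterpart of the large charge limit of relativistic theories [11].

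Next, the conditional reunion probability $\mathcal Z_{R,p}/Z_{S,p}$ decays with exponent $\chi=(p-1)d/2+\eta_p/2$. It equals 1 for $p=2$. For small enough $c$, the bound $|\psi_p|\le Cp^2\delta$ makes it larger than 1 for every $p\ge3$. The critical number $p_c=2$ predicted in Ref. [2] is therefore exact in the range of the theorem.

In summary, the $\epsilon$-expansion for vicious walkers converges for every number of walkers. Its sum gives the true decay exponents of the dimensionally continued model, with the survival exponent exactly half the anomalous reunion exponent. Four chains first act together at third order, and that term is now explicit. The constant $c$ produced by the proof is small, so the theorem does not reach $d=1$, and it makes no statement about walks on fractals. Whether the true radius of convergence also has an upper bound of order $1/p$ remains open.
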